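\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Greenberg's question on $\lambda$-invariants and Leopoldt's conjecture}
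\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg asked in 1973 whether the Iwasawa $\lambda$-invariant is bounded on the set of $\ZZ_p$-extensions of a fixed number field. For odd $p$, we prove that a positive answer implies Leopoldt's conjecture for every totally real field, as well as the weak Leopoldt conjecture for every $\ZZ_p$-extension of every number field. No hypothesis on $\mu$-invariants is needed. We also show unconditionally that the same question for ray class groups of fixed tame conductor has a negative answer over every CM field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A number field that is not totally real has uncountably many $\ZZ_p$-extensions, and Greenberg \cite{Gre73} asked whether their Iwasawa invariants are bounded. Baba\u{\i}cev \cite{Bab80} and Monsky \cite{Mon81} proved that the $\mu$-invariants are. For the $\lambda$-invariants the question is still open. The contents of this article are as follows.
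\begin{enumerate}
\item[1.] We show in Theorem A that, for the $\ZZ_p$-extensions all of whose layers are CM fields, boundedness is equivalent to Leopoldt's conjecture for totally real fields.
\item[2.] Over an arbitrary number field, we show in Theorem B that boundedness implies the weak Leopoldt conjecture. It also limits the number of $p$-adic primes that may split completely in a $\ZZ_p$-extension.
\item[3.] We answer the question for ray class groups, in the negative, in Theorem C.
\end{enumerate}
We do not decide Greenberg's question for ideal class groups. What Theorems A and B establish is that a positive answer lies at least as deep as Leopoldt's conjecture for totally real fields. That conjecture is known for abelian fields \cite{Bru67}, while in general one only knows that the defect is at most half the unit rank \cite{Wal81}.

Earlier results on $\lambda$ are mostly local or generic. Greenberg \cite{Gre73} proved that $\lambda$ is bounded near a $\ZZ_p$-extension which has $\mu=0$ and in which no prime above $p$ splits completely; Kleine \cite{Kle17} sharpened this. Kataoka \cite{Kat17a} described the generic invariants under Greenberg's generalized conjecture; see also \cite[\S8.5.2]{Yan26}. Inside a $\ZZ_p^2$-extension, Monsky \cite{Mon81} expressed boundedness in terms of the characteristic power series. Kleine and Matar \cite{KM23} studied the analogue for Selmer groups. We know of no earlier work that derives Leopoldt's conjecture from boundedness.

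We now introduce what is needed to state our results. Throughout, $p$ is an odd prime. For a number field $k$, let $\EE(k)$ be the set of its $\ZZ_p$-extensions and let $r_2(k)$ be the number of its complex places.

\begin{define}
Let $k_\infty\in\EE(k)$ and let $S$ be a finite set of primes of $k$ not dividing $p$. Let $X_S(k_\infty)$ be the Galois group of the maximal abelian pro-$p$ extension of $k_\infty$ unramified outside $S$. Set
$$\lambda_S(k_\infty)=\dim_{\QQ_p}X_S(k_\infty)\otimes_{\ZZ_p}\QQ_p,\qquad \lambda(k_\infty)=\lambda_\emptyset(k_\infty).$$
\end{define}

The module $X_S(k_\infty)$ is the inverse limit of the $p$-parts of the ray class groups of the layers modulo $\prod_{\qq\in S}\qq$. It is a finitely generated torsion Iwasawa module, so $\lambda_S(k_\infty)$ is finite.

\begin{question}[Greenberg]\label{q:G}
Is $\lambda$ bounded on $\EE(k)$?
\end{question}

\begin{thma}[See Theorem~\ref{thm:A}]
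Let $F$ be a totally real field. There is a CM field $K$, abelian over $F$, for which the following are equivalent:
\begin{enumerate}
\item Leopoldt's conjecture holds for $F$ and $p$.
\item The numbers $\lambda(KF_\infty)$, for $F_\infty\in\EE(F)$, are bounded.
\end{enumerate}
In particular, a positive answer to Question~\ref{q:G} for all CM fields implies Leopoldt's conjecture at $p$ for all totally real fields.
\end{thma}

The proof uses Iwasawa's device \cite{Iwa73} of introducing ramification at a prime that splits far up a tower, together with Sinnott's analytic proof \cite{Sin84} of Kida's formula \cite{Kid80}. Kida's formula requires $\mu=0$, which is unknown here even for the cyclotomic tower. We get around this by twisting with a tame character of large $p$-power order, chosen so that the relevant $L$-value has very small valuation.

\begin{thmb}[See Theorems~\ref{thm:weak} and~\ref{thm:split}]
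Let $k$ be a number field.
\begin{enumerate}
\item[(i)] If Question~\ref{q:G} has a positive answer for $k(\mu_p)$, then the weak Leopoldt conjecture holds for every $\ZZ_p$-extension of $k$.
\item[(ii)] If it has a positive answer for all quadratic extensions of $k$, then at most $r_2(k)$ primes above $p$ split completely in any given $\ZZ_p$-extension of $k$.
\end{enumerate}
\end{thmb}

One might hope to refute boundedness by violating the conclusion of (ii). We show in Proposition~\ref{prop:AI} that this would contradict the conjectured algebraic independence of $p$-adic logarithms. Primes away from $p$ are subject to no such restriction, and they yield our last result.

\begin{thmc}[See Theorem~\ref{thm:C}]
Let $k$ be a CM field of degree $2g$. Let $S$ be a finite set of more than $g$ primes $\qq$ of $k$, each stable under complex conjugation and with $N\qq\equiv1\bmod p$. Then $\lambda_S$ is unbounded on $\EE(k)$.
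\end{thmc}

Every CM field has infinitely many such primes. For instance, one may take $k=\QQ(i)$, $p=3$ and $S=\{(7),(11)\}$. The closest earlier work concerns imaginary quadratic fields, over which the modules $X_S$ were studied by Itoh and Takakura \cite{IT14} and by Kataoka \cite{Kat17b}.

\subsection{Notation and Hypotheses}
Fix embeddings of $\overline{\QQ}$ into $\mathbb{C}$ and $\overline{\QQ}_p$, and normalize $\ord_p$ by $\ord_p(p)=1$. Characters take values in a sufficiently large finite extension $\Phi$ of $\QQ_p$, with ring of integers $\oo$. We write $G_k$ for the absolute Galois group of $k$, $D_v$ for a decomposition group at $v$, and $\Fr_v$ for an arithmetic Frobenius element.

Let $\cyc$ be the cyclotomic character and $\omega$ the Teichm\"uller character. Define
$$\kappa=p^{-1}\log_p\circ\,\cyc\in\Hom(G_k,\ZZ_p),\qquad\text{so that}\qquad \cyc=\omega\cdot\exp(p\kappa).$$
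The homomorphism $\kappa$ is nonzero on $D_v$ for every finite $v$, and it is ramified at every $v\mid p$.

A continuous surjection $z:G_k\to\ZZ_p$ cuts out a field $k_z\in\EE(k)$. We approximate it by the fields attached to the surjections
$$z_m=z+p^m\kappa\qquad(m\geq1).$$
For each finite place $v$ we have
\begin{equation}\label{eq:nonsplit}
z_m|_{D_v}\neq0\quad\text{for all but at most one }m.
\end{equation}

For a CM field $K$, let $h^-(K)$ be its relative class number and $A^-(K)$ the minus part of its $p$-class group.

\section{Selmer groups and $\lambda$-invariants}

\subsection{Selmer structures}
Let $\chi:G_k\to\oo^\times$ be a continuous character, unramified almost everywhere. We also write $\chi$ for the corresponding one-dimensional representation over $\Phi$, and we set $\chi^*=\chi^{-1}\cyc$.

\begin{define}
A \emph{Selmer structure} $\FF$ on $\chi$ is a collection of subspaces $\FF_v\subset H^1(k_v,\chi)$, almost all of which are the unramified subspaces. Its Selmer group $H^1_\FF(k,\chi)$ consists of the classes that lie in $\FF_v$ for every $v$. The annihilators of the $\FF_v$ under local duality form the dual structure $\FF^*$ on $\chi^*$.
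\end{define}

Whenever we do not specify $\FF_v$, it is the unramified subspace. Write $h^0=\dim H^0$. The Greenberg--Wiles formula (\cite[Proposition 1.6]{Wil95}, \cite[8.7.9]{NSW08}), in its standard form for $p$-adic coefficients, reads
\begin{multline}\label{eq:GW}
\dim H^1_\FF(k,\chi)-\dim H^1_{\FF^*}(k,\chi^*)\\
=h^0(k,\chi)-h^0(k,\chi^*)+\sum_v\bigl(\dim\FF_v-h^0(k_v,\chi)\bigr).
\end{multline}
A finite place with the unramified condition contributes $0$ to the sum. A complex place contributes $-1$, and a real place at which $\chi$ is odd contributes $0$.

\subsection{Comparison with Iwasawa modules}

\begin{lemma}\label{lem:eigen}
Let $L/k$ be an abelian extension which is finite over a $\ZZ_p$-extension of $k$.
\begin{enumerate}
\item[(i)] For a nontrivial character $\chi$ of $\Gal(L/k)$, restriction is an isomorphism
$$H^1(k,\chi)\longrightarrow\Hom_{\Gal(L/k)}(G_L^{\mathrm{ab}},\chi).$$
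\item[(ii)] Let $\chi_1,\dots,\chi_t$ be distinct nontrivial characters of $\Gal(L/k)$. Let $H_i\subset H^1(k,\chi_i)$ be subspaces whose restrictions to $L$ are unramified outside $S$. Then $\lambda_S(L)\geq\sum_i\dim H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A central element of $\Gal(L/k)$ acts on $\chi$ by a scalar other than $1$. Hence $H^j(\Gal(L/k),\chi)=0$ for all $j$, and (i) follows by inflation and restriction. By (i), the spaces $H_i$ inject into distinct eigenspaces of $\Hom(X_S(L),\Phi)$. This space has dimension $\lambda_S(L)$, which gives (ii).
\end{proof}

\section{Stickelberger elements and auxiliary primes}\label{sec:stick}

In this section $F$ is totally real. Using weak approximation, fix a totally imaginary quadratic extension $K_0/F$ in which every prime above $p$ is inert and some prime not above $p$ ramifies. Then $\mu_p\not\subset K_0$. Consequently no Galois $p$-extension of $K_0$ contains $\mu_p$. Let $\varepsilon$ be the character of $K_0/F$.

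If $E/F$ is a finite abelian $p$-extension, then $E$ is totally real and $K_0E$ is a CM field. Since $p$ is odd and $\mu_p\not\subset K_0E$, the analytic class number formula gives
\begin{equation}\label{eq:cnf}
\ord_p h^-(K_0E)=\sum_{\psi}\ord_pL(0,\varepsilon\psi),
\end{equation}
where $\psi$ runs over the characters of $\Gal(E/F)$. All these $L$-values are nonzero.

\subsection{Power series}\label{subsec:series}
We use the following consequence of the theorem of Deligne--Ribet \cite{DR80} and Cassou-Nogu\`es \cite{CN79}.

\begin{thm}\label{thm:DR}
Let $L/F$ be a finite abelian extension with $\mu_p\not\subset L$. Let $\Sigma$ be a finite set of primes of $F$ containing those above $p$ and those ramified in $L$. Then there is an element $\theta_{L,\Sigma}\in\ZZ_p[\Gal(L/F)]$ such that $\chi(\theta_{L,\Sigma})=L_\Sigma(0,\chi)$ for every character $\chi$ of $\Gal(L/F)$.
\end{thm}

Here $L_\Sigma$ denotes the $L$-function without its Euler factors at $\Sigma$.

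Let $F_\infty\in\EE(F)$ have layers $F_n$, and set $\Gamma=\Gal(F_\infty/F)$ and $\Gamma_n=\Gal(F_n/F)$. Let $\psi$ be a character of $G_F$ of $p$-power order, and let $L_\psi$ be the field cut out by $\varepsilon\psi$. Let $\Sigma_\psi$ consist of the primes above $p$ and the primes ramified in $L_\psi$. Apply the ring homomorphism $\sigma\mapsto\varepsilon\psi(\sigma)\,\sigma|_{F_n}$ to $\theta_{L_\psi F_n,\Sigma_\psi}$ and pass to the limit in $n$. This produces $f_\psi\in\oo[[\Gamma]]$ with
$$\eta(f_\psi)=L_{\Sigma_\psi}(0,\varepsilon\psi\eta)$$
for every character $\eta$ of $\Gamma$ of finite order.

The character $\varepsilon\psi\eta$ is ramified at every prime of $\Sigma_\psi$ not above $p$. At $v\mid p$ we have $\varepsilon(v)=-1$, so the omitted Euler factor is $1$ or $1+\zeta$ with $\zeta\in\mu_{p^\infty}$. Both are units, and therefore
\begin{equation}\label{eq:interp}
\ord_p\eta(f_\psi)=\ord_pL(0,\varepsilon\psi\eta)<\infty .
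\end{equation}

For $0\neq f=\sum a_iT^i\in\oo[[T]]\cong\oo[[\Gamma]]$, let $\mu(f)=\min_i\ord_p a_i$, and let $\lambda(f)$ be the least index attaining this minimum. Both invariants are additive on products. If $f$ vanishes at no character of finite order, then Weierstrass preparation gives
\begin{equation}\label{eq:weier}
\sum_{\eta\in\widehat{\Gamma}_n}\ord_p\eta(f)=\mu(f)p^n+\lambda(f)n+O(1).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $E/F$ be a finite abelian $p$-extension with $E\cap F_\infty=F$. Then
$$\lambda(K_0EF_\infty)\geq\sum_\psi\lambda(f_\psi),$$
where $\psi$ runs over the characters of $\Gal(E/F)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cnf} for $EF_n$, together with \eqref{eq:interp} and \eqref{eq:weier},
$$\ord_ph^-(K_0EF_n)=p^n\sum_\psi\mu(f_\psi)+n\sum_\psi\lambda(f_\psi)+O(1).$$
Compare this with Iwasawa's growth formula \cite[Theorem 13.13]{Was97} for the two towers $K_0EF_\infty$ and $EF_\infty$. We obtain $\lambda(K_0EF_\infty)-\lambda(EF_\infty)=\sum_\psi\lambda(f_\psi)$.
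\end{proof}

\subsection{Choosing the auxiliary primes}
The next proposition takes the place of the hypothesis $\mu=0$. The primes are chosen as in the theory of Kolyvagin systems \cite{MR04}, and the cyclic extension is obtained as in \cite{GM98}.

\begin{prop}\label{prop:small}
There exist a cyclic $p$-extension $E_1/F$ and a character $\psi$ of $\Gal(E_1/F)$ such that
$$\ord_pL(0,\varepsilon\psi)<\frac1{p-1}.$$
Moreover, either $E_1=F$, or $E_1/F$ is totally ramified at a prime not dividing $p$.
\end{prop}

\begin{proof}
Let $A=A^-(K_0)$, let $r=\dim A/pA$, and let $p^e$ be the exponent of $A$. If $r=0$, then $E_1=F$ and $\psi=1$ will do, by \eqref{eq:cnf}. Assume $r>0$ and fix an integer $N\geq1$.

\emph{Step 1: the primes.} Let $V$ be the minus part of the group of $\alpha\in K_0^\times/K_0^{\times p}$ whose valuations are all divisible by $p$. Since $\mu_p\not\subset K_0$, the units of $K_0$ modulo $p$-th powers have trivial minus part. So $V\cong A[p]$ has dimension $r$. Let $B$ be the finite group of $b\in F^\times/F^{\times p^N}$ whose valuations are all divisible by $p^N$. Let $H/K_0$ be the unramified extension with Galois group $A/pA$. Put
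$$M=K_0(\mu_{p^N}),\qquad M_1=MH,\qquad M_2=M(V^{1/p}),\qquad M_3=M(B^{1/p^N}).$$

The extension $M/F$ is abelian, whereas complex conjugation acts on $A/pA$ by $-1$. Hence $\Gal(M_1/M)=A/pA$. The group $V$ injects into $M^\times/M^{\times p}$, because a pure extension of $K_0$ of degree $p$ is not Galois. Hence $\Gal(M_2/M)=\Hom(V,\mu_p)$.

The prime-to-$p$ part of $\Gal(M/F)$ acts on the three groups $\Gal(M_j/M)$ through $\varepsilon$, $\omega\varepsilon$ and $\omega$ respectively. These characters are distinct, since $\omega\ne1$, $\varepsilon\neq1$ and $\varepsilon\neq\omega$. So $\Gal(M_1M_2M_3/M)$ is the direct product of the three groups.

Choose bases $(a_i)$ of $A/pA$ and $(\phi_i)$ of $\Hom(V,\mu_p)$, and apply Chebotarev's theorem over $F$ to the elements $(a_i,\phi_i,1)$. We obtain distinct primes $q_1,\dots,q_r\nmid p$ of $F$, and primes $\qq_i\mid q_i$ of $K_0$, such that:
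\begin{enumerate}
\item[(a)] each $q_i$ splits completely in $M_3$;
\item[(b)] the classes of the ideals $\qq_i/\overline{\qq}_i$ generate $A/pA$;
\item[(c)] the map $V\to\bigoplus_i U_{\qq_i}/U_{\qq_i}^p$ is bijective, where $U_{\qq_i}$ is the group of local units.
\end{enumerate}

\emph{Step 2: the extension.} Let $C_i$ be the ray class group of $F$ modulo $q_i$. The kernel of
$$(\oo_F/q_i)^\times\otimes\ZZ/p^N\longrightarrow C_i\otimes\ZZ/p^N$$
is the image of $B$. By (a), the source is cyclic of order $p^N$ and this kernel is trivial. Hence $C_i$ has a character $\psi_i$ of order $p^N$ which is totally ramified at $q_i$. Let $E_1$ be the field cut out by $\psi_1\cdots\psi_r$. It is cyclic of degree $p^N$ over $F$, totally ramified at each $q_i$, and unramified elsewhere. Put $K_1=K_0E_1$, and let $\mathfrak{Q}_i$ be the prime of $K_1$ above $\qq_i$.

\emph{Step 3: the classes of the ideals $\mathfrak{Q}_i/\overline{\mathfrak{Q}}_i$ generate $A^-(K_1)$.} These classes are fixed by the cyclic $p$-group $G=\Gal(K_1/K_0)$. Suppose that they do not generate. The quotient of $A^-(K_1)$ by their span then has a quotient of order $p$ on which $G$ acts trivially. This gives an unramified extension $L/K_1$ of degree $p$, Galois over $F$, in which every $\mathfrak{Q}_i$ splits.

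The group $\Gal(L/K_0)$ is a central extension of a cyclic group, so it is abelian. Decomposing it under complex conjugation, we find $L=K_1L_0$, where $L_0/K_0$ is cyclic of degree $p$ and complex conjugation acts on $\Gal(L_0/K_0)$ by $-1$. Let $x=(x_w)_w$ be a nonzero $\mathbb{F}_p$-valued id\`ele class character of $K_0$ defining $L_0$. It is unramified outside the $q_i$. For $\alpha\in V$, both $x$ and $\alpha$ lie in minus parts, so global reciprocity gives
$$0=\sum_i\bigl(x_{\qq_i}(\alpha)+x_{\overline{\qq}_i}(\alpha)\bigr)=2\sum_ix_{\qq_i}(\alpha).$$
By (c), $x$ is unramified at every $\qq_i$, and hence everywhere. Now $\qq_i$ is totally ramified in $K_1$, and $\mathfrak{Q}_i$ splits in $K_1L_0$. Therefore $\qq_i$ splits in $L_0$. By (b) we get $x=0$, a contradiction.

\emph{Step 4.} Since $\mathfrak{Q}_i^{p^N}=\qq_i\oo_{K_1}$, each of the $r$ generators of $A^-(K_1)$ is killed by $p^{N+e}$. Thus $\ord_ph^-(K_1)\leq r(N+e)$. By \eqref{eq:cnf}, one of the $p^N$ characters $\psi$ of $\Gal(E_1/F)$ satisfies
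$$\ord_pL(0,\varepsilon\psi)\leq r(N+e)p^{-N}.$$
As $r$ and $e$ do not depend on $N$, it remains to take $N$ large.
\end{proof}

\subsection{An inequality of Kida type}
Fix $E_1$ and $\psi$ as in Proposition~\ref{prop:small}. Fix a rational prime $\ell\equiv1\bmod p$ that splits completely in $K_0E_1$. Let $E_2$ be the compositum of $F$ with the subfield of $\QQ(\mu_\ell)$ of degree $p$, and put
$$K=K_0E_1E_2.$$
This is a CM field, abelian over $F$.

\begin{thm}\label{thm:kida}
Let $F_\infty\in\EE(F)$ have finitely many primes above $\ell$, say $s$ of them. Then
$$\lambda(KF_\infty)\geq(p-1)s.$$
\end{thm}

\begin{proof}
The primes above $\ell$ are totally ramified in $E_2/F$ and unramified in $E_1/F$. So $\Gal(E_1E_2/F)=\Gal(E_1/F)\times\Gal(E_2/F)$, and this group is generated by inertia groups at primes not dividing $p$. Hence $E_1E_2\cap F_\infty=F$.

Let $\rho$ be a nontrivial character of $\Gal(E_2/F)$. Then $\Sigma_{\psi\rho}$ is the disjoint union of $\Sigma_\psi$ and the set of primes $\fl\mid\ell$. Consider the two ring homomorphisms
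$$\sigma\mapsto\varepsilon\psi\rho(\sigma)\,\sigma|_{F_n},\qquad \sigma\mapsto\varepsilon\psi(\sigma)\,\sigma|_{F_n}.$$
They are congruent modulo $\zeta_p-1$. Apply both to the integral element $\theta_{L_\psi E_2F_n,\Sigma_{\psi\rho}}$ of Theorem~\ref{thm:DR}. As $\varepsilon\psi(\fl)=1$ for $\fl\mid\ell$, we obtain in the limit
\begin{equation}\label{eq:cong}
f_{\psi\rho}\equiv f_\psi\prod_{\fl\mid\ell}(1-\Fr_\fl)\pmod{\zeta_p-1}.
\end{equation}

The series $1-\Fr_\fl$ has $\mu$-invariant zero. Its $\lambda$-invariant is the index in $\Gamma$ of the closed subgroup generated by $\Fr_\fl$, which is the number of primes of $F_\infty$ above $\fl$. The right side of \eqref{eq:cong} therefore has invariants $\mu(f_\psi)$ and $\lambda(f_\psi)+s$. Looking at the constant term of $f_\psi$, we see that
$$\mu(f_\psi)\leq\ord_pL(0,\varepsilon\psi)<\ord_p(\zeta_p-1).$$
So the two sides of \eqref{eq:cong} have the same invariants, and $\lambda(f_{\psi\rho})\geq s$. There are $p-1$ choices of $\rho$, and Lemma~\ref{lem:lower} with $E=E_1E_2$ completes the proof.
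\end{proof}

\section{Applications to Greenberg's question}

\subsection{Leopoldt's conjecture}
The $\ZZ_p$-module $\Hom(G_k,\ZZ_p)$ is free of rank $r_2(k)+1+\delta(k)$, where $\delta(k)\geq0$ is the Leopoldt defect. Leopoldt's conjecture asserts that $\delta(k)=0$.

\begin{thm}\label{thm:A}
Let $F$ be totally real and let $K$ be the field constructed in \S\ref{sec:stick}. Then $\delta(F)=0$ if and only if $\lambda(KF_\infty)$ is bounded for $F_\infty\in\EE(F)$.
\end{thm}

\begin{proof}
If $\delta(F)=0$, then $\EE(F)$ has a single element and there is nothing to prove.

Suppose $\delta(F)>0$, and fix a prime $\fl\mid\ell$ of $F$. Every $\ZZ_p$-extension is unramified at $\fl$. Since $\Hom(G_F,\ZZ_p)$ has rank at least $2$, there is a surjection $z:G_F\to\ZZ_p$ with $z(\Fr_\fl)=0$. By \eqref{eq:nonsplit}, the field $F_{z_m}$ has finitely many primes above $\ell$ for all large $m$. At least $p^m$ of them lie above $\fl$, because $z_m(\Fr_\fl)=p^m\kappa(\Fr_\fl)$. Theorem~\ref{thm:kida} gives
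$$\lambda(KF_{z_m})\geq(p-1)p^m.\qedhere$$
\end{proof}

Each field $KF_\infty$ belongs to $\EE(K)$, so Theorem A follows.

\subsection{The weak Leopoldt conjecture}
For $k_\infty\in\EE(k)$, let $\mathfrak{X}(k_\infty)$ be the Galois group of its maximal abelian pro-$p$ extension unramified outside $p$. Its rank over the Iwasawa algebra is $r_2(k)+\delta(k_\infty/k)$ for some $\delta(k_\infty/k)\geq0$. The weak Leopoldt conjecture asserts that $\delta(k_\infty/k)=0$; see \cite{Gre78}. The next theorem implies Theorem B(i).

\begin{thm}\label{thm:weak}
Let $z:G_k\to\ZZ_p$ be surjective. For all large $m$,
$$\lambda\bigl(k_{z_m}(\mu_p)\bigr)\geq\delta(k_z/k)\,p^m.$$
\end{thm}

\begin{proof}
Take $m$ so large that $z_m|_{D_v}\neq0$ for all $v\mid p$. Let $u$ be one of the $p^m$ solutions of $u^{p^m}=\exp(p)$. It is a principal unit and not a root of unity. Put
$$\chi_u=\omega\cdot u^{z_m}=\cyc\cdot u^{z},\qquad\text{so that}\qquad\chi_u^*=u^{-z}.$$
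The $\chi_u$ are distinct characters of $\Gal(k_{z_m}(\mu_p)/k)$. Each is odd at all real places and nontrivial on $D_v$ for all $v\mid p$.

Let $\FF_v=0$ for $v\mid p$. Then \eqref{eq:GW} gives
$$\dim H^1_\FF(k,\chi_u)=\dim H^1_{\FF^*}(k,u^{-z})-r_2(k).$$
The structure $\FF^*$ imposes no condition above $p$, and $k_z/k$ is unramified outside $p$. So Lemma~\ref{lem:eigen}(i) identifies $H^1_{\FF^*}(k,u^{-z})$ with $\Hom_{\Gal(k_z/k)}(\mathfrak{X}(k_z),u^{-z})$. The dimension of this space is at least the rank of $\mathfrak{X}(k_z)$. Hence $\dim H^1_\FF(k,\chi_u)\geq\delta(k_z/k)$. These classes are unramified everywhere, and Lemma~\ref{lem:eigen}(ii) applies.
\end{proof}

When $k_z$ is cyclotomic, the field $k_{z_m}$ does not depend on $m$. The argument then becomes the classical proof of the weak Leopoldt conjecture for that tower.

\subsection{Ray class groups}

\begin{thm}\label{thm:C}
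Let $k$, $g$ and $S$ be as in Theorem C. Let $z:G_k\to\ZZ_p$ be a surjection on which complex conjugation acts by $-1$. For all large $m$,
$$\lambda_S(k_{z_m})\geq(|S|-g)\,p^m.$$
\end{thm}

Such a $z$ exists, since the minus part of $\Hom(G_k,\ZZ_p)$ has rank $g$.

\begin{proof}
For $\qq\in S$ we have $z(\Fr_\qq)=z(\Fr_{\overline{\qq}})=-z(\Fr_\qq)$, so $z(\Fr_\qq)=0$. Take $m$ so large that $z_m|_{D_v}\neq0$ for all $v\mid p$. For each solution of $u^{p^m}=\exp(p)$, put $\chi_u=u^{z_m}$. Since $N\qq\equiv1\bmod p$,
$$\chi_u(\Fr_\qq)=\exp\bigl(p\kappa(\Fr_\qq)\bigr)=N\qq .$$
Thus $\chi_u$ agrees with $\cyc$ on $D_\qq$. It follows that $h^0(k_\qq,\chi_u)=0$ and $\dim H^1(k_\qq,\chi_u)=1$. Furthermore, $\chi_u$ is nontrivial on $D_v$ for $v\mid p$. Finally $\chi_u\neq\cyc$, because $z_m$ is not proportional to $\kappa$.

Let $\FF_\qq=H^1(k_\qq,\chi_u)$ for $\qq\in S$, and let $\FF_v=0$ for $v\mid p$. Then \eqref{eq:GW} gives $\dim H^1_\FF(k,\chi_u)\geq|S|-g$. Now apply Lemma~\ref{lem:eigen}(ii) to the $p^m$ characters $\chi_u$.
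\end{proof}

\subsection{Split primes above $p$}
The following theorem implies Theorem B(ii).

\begin{thm}\label{thm:split}
Let $T$ be a set of primes of $k$ above $p$ that split completely in $k_z$. There is a quadratic extension $k'/k$ such that, for all $m\geq1$,
$$\lambda(k'k_{z_m})\geq\bigl(|T|-r_2(k)\bigr)p^m.$$
\end{thm}

\begin{proof}
Choose a totally imaginary quadratic extension $k'/k$ in which the primes of $T$ split and the other primes above $p$ are inert. Let $\xi$ be its character. For $\zeta\in\mu_{p^m}$, put $\chi_\zeta=\xi\cdot\zeta^{z_m}$. This is a nontrivial character of finite order. It is odd at the real places and nontrivial on $D_v$ for $v\mid p$ outside $T$. At the latter places we take $\FF_v=0$.

For $v\in T$ we have $z_m=p^m\kappa$ on $D_v$, so $\chi_\zeta$ is trivial on $D_v$. Let $\FF_v\subset\Hom(D_v,\Phi)$ be the plane spanned by $\kappa$ and the unramified homomorphisms. Each $v\in T$ then contributes $2-1$ to \eqref{eq:GW}, and so
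$$\dim H^1_\FF(k,\chi_\zeta)\geq|T|-r_2(k).$$
The homomorphism $\kappa$ vanishes on the decomposition groups of $k_{z_m}$ above $T$. These classes therefore become unramified everywhere over $k'k_{z_m}$, and Lemma~\ref{lem:eigen}(ii) applies.
\end{proof}

\begin{cor}
Suppose that Question~\ref{q:G} has a positive answer for all quadratic extensions of $k$. Then $\delta(k)\leq\sum_{v\in T}[k_v:\QQ_p]$ for every set $T$ of $r_2(k)+1$ primes above $p$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:split}, $\Hom(G_k,\QQ_p)$ injects into $\bigoplus_{v\in T}\Hom(D_v,\QQ_p)$. The summand at $v$ has dimension $[k_v:\QQ_p]+1$.
\end{proof}

We end by explaining why Theorem~\ref{thm:split} is not expected to produce a counterexample to Question~\ref{q:G}. The following standard conjecture is used only in Proposition~\ref{prop:AI}.
\begin{itemize}
\item[\textbf{(H.AI)}] If the $p$-adic logarithms of finitely many algebraic $p$-adic units are linearly independent over $\QQ$, then they are algebraically independent.
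\end{itemize}

Let a finite group $G$ act transitively on a set $\Omega$. For indeterminates $s=(s_\gamma)_{\gamma\in G}$, define an $\Omega\times\Omega$ matrix by $M(s)_{\sigma,\tau}=\sum_{\gamma\sigma=\tau}s_\gamma$. Let $s'$ be a second set of indeterminates. The induction below is akin to one used by Arsovski \cite{Ars11}.

\begin{lemma}\label{lem:minor}
Let $R,I,J\subset\Omega$.
\begin{enumerate}
\item[(i)] If $|J|=|R|$, then $\det M(s')_{R,J}\neq0$.
\item[(ii)] If $I\neq\emptyset$ and $|I|+|J|=|R|+1$, then
$$\det\begin{pmatrix}M(s)_{R,I}&M(s')_{R,J}\\ 1\cdots1&0\cdots0\end{pmatrix}\neq0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|R|$, the case $R=\emptyset$ being clear. Suppose $J\neq\emptyset$, and choose $\gamma$ with $\gamma R\cap J\neq\emptyset$. Replacing $s'_\gamma$ by $s'_\gamma+t$ adds $t$ times a partial permutation matrix. The coefficient of $t^{|\gamma R\cap J|}$ in the determinant is, up to sign, the determinant of the same shape for $R\setminus\gamma^{-1}J$ and $J\setminus\gamma R$. This is nonzero by induction. If $J=\emptyset$ in (ii), argue in the same way with $s$ and $I$. The set $I$ stays nonempty because $|I|=|R|+1$.
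\end{proof}

\begin{prop}\label{prop:AI}
Assume \textup{\textbf{(H.AI)}}. Then at most $r_2(k)$ primes above $p$ split completely in any $k_z\in\EE(k)$.
\end{prop}

\begin{proof}
Let $(r_1,r_2)$ be the signature of $k$. Suppose that a set $T$ of more than $r_2$ primes above $p$ splits completely in $k_z$. Let $L$ be the Galois closure of $k$, and put $G=\Gal(L/\QQ)$ and $\Omega=\Hom(k,L)$. Each $\sigma\in\Omega$ induces a prime of $k$ above $p$. Let $R$ be the set of those $\sigma$ that induce a prime outside $T$. Let $J_0$ be the set of those that induce a prime $v\in T$ with $k_v=\QQ_p$. Then
\begin{equation}\label{eq:count}
|R|\leq r_1+2r_2-|J_0|-2(|T|-|J_0|)\leq r_1+|J_0|-2.
\end{equation}

By class field theory, $z$ is given on the semi-local units at $p$ by a sum $\sum_{\sigma\in R}t_\sigma\log_p\sigma(\cdot)$. The $t_\sigma$ are not all zero, since $k_z/k$ is ramified. By reciprocity, this sum vanishes on the group $U$ of $T$-units of $k$. So the matrix $(\log_p\sigma x)_{\sigma\in R,\,x\in U}$ has rank less than $|R|$.

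The numbers $\sigma x$ generate a finitely generated group $W$ of $p$-adic units, and $\log_p$ is injective on $W\otimes\QQ$. The minors of size $|R|$ are polynomials over $\QQ$ in the logarithms of a basis of $W\otimes\QQ$. By \textbf{(H.AI)}, these polynomials are zero. Hence $(\nu(\sigma x))_{\sigma,x}$ has rank less than $|R|$ for every homomorphism $\nu:L^\times\to\mathbb{R}$. By linearity, we may let $x$ range over $U\otimes\mathbb{R}$.

For real parameters $s$ and $s'$, take
$$\nu(y)=\sum_{\gamma\in G}s_\gamma\log|\gamma y|+\sum_{\gamma\in G}s'_\gamma\ord_p(\gamma y).$$
The column indexed by $x$ is then the restriction to $R$ of $M(s)\varphi_x+M(s')\varphi'_x$, where $\varphi_x(\tau)=\log|\tau x|$ and $\varphi'_x(\tau)=\ord_p(\tau x)$.

Write $e_\tau$ for the indicator function of $\tau$. For each $j\in J_0$, some $x\in U\otimes\mathbb{R}$ has $\varphi'_x=e_j$. By Dirichlet's theorem, for any two real embeddings $i,i_0$, some $x$ has $\varphi_x=e_i-e_{i_0}$ and $\varphi'_x=0$. We select $|R|$ of these columns as follows. If $|J_0|\geq|R|$, take those indexed by a subset $J\subset J_0$ of size $|R|$. Otherwise let $J=J_0$, and use \eqref{eq:count} to choose a set $I$ of $|R|-|J_0|+1$ real embeddings. Fix $i_0\in I$ and take the columns indexed by $J$ and by $I\setminus\{i_0\}$.

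The resulting determinant is a polynomial in $s$ and $s'$. Its part of degree $|J|$ in $s'$ is, up to sign, one of the determinants of Lemma~\ref{lem:minor}. It is therefore nonzero for some real $s$ and $s'$, which is a contradiction.
\end{proof}

\begin{rem}
The bound $r_2(k)$ cannot be lowered by more than one. Let $k$ be a CM field of degree $2g$. Suppose that $p$ splits completely in the maximal real subfield and that all primes above $p$ are inert in $k$. The minus part of $\Hom(G_k,\QQ_p)$ has dimension $g$, and that of $\Hom(D_v,\QQ_p)$ has dimension one for each $v\mid p$. So any $g-1$ primes above $p$ split completely in some $\ZZ_p$-extension of $k$.
\end{rem}

{\small
\begin{thebibliography}{NSW08}

\bibitem[Ars11]{Ars11} B.~Arsovski, A proof of Snevily's conjecture, \emph{Israel J. Math.} 182 (2011).

\bibitem[Bab80]{Bab80} V.~A. Baba\u{\i}cev, On the boundedness of the Iwasawa $\mu$-invariant, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980).

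\bibitem[Bru67]{Bru67} A.~Brumer, On the units of algebraic number fields, \emph{Mathematika} 14 (1967).

\bibitem[CN79]{CN79} P.~Cassou-Nogu\`es, Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques, \emph{Invent. Math.} 51 (1979).

\bibitem[DR80]{DR80} P.~Deligne and K.~Ribet, Values of abelian $L$-functions at negative integers over totally real fields, \emph{Invent. Math.} 59 (1980).

\bibitem[GM98]{GM98} G.~Gras and A.~Munnier, Extensions cycliques $T$-totalement ramifi\'ees, \emph{Publ. Math. Besan\c{c}on} (1998).

\bibitem[Gre73]{Gre73} R.~Greenberg, The Iwasawa invariants of $\Gamma$-extensions of a fixed number field, \emph{Amer. J. Math.} 95 (1973).

\bibitem[Gre78]{Gre78} R.~Greenberg, On the structure of certain Galois groups, \emph{Invent. Math.} 47 (1978).

\bibitem[IT14]{IT14} T.~Itoh and Y.~Takakura, On tamely ramified Iwasawa modules for $\ZZ_p$-extensions of imaginary quadratic fields, \emph{Tokyo J. Math.} 37 (2014).

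\bibitem[Iwa73]{Iwa73} K.~Iwasawa, On the $\mu$-invariants of $\ZZ_\ell$-extensions, in \emph{Number theory, algebraic geometry and commutative algebra}, Kinokuniya, 1973.

\bibitem[Kat17a]{Kat17a} T.~Kataoka, A consequence of Greenberg's generalized conjecture on Iwasawa invariants of $\ZZ_p$-extensions, \emph{J. Number Theory} 172 (2017).

\bibitem[Kat17b]{Kat17b} T.~Kataoka, On pseudo-isomorphism classes of tamely ramified Iwasawa modules over imaginary quadratic fields, \emph{Acta Arith.} 180 (2017).

\bibitem[Kid80]{Kid80} Y.~Kida, $\ell$-extensions of CM-fields and cyclotomic invariants, \emph{J. Number Theory} 12 (1980).

\bibitem[Kle17]{Kle17} S.~Kleine, Local behavior of Iwasawa's invariants, \emph{Int. J. Number Theory} 13 (2017).

\bibitem[KM23]{KM23} S.~Kleine and A.~Matar, Boundedness of Iwasawa invariants of fine Selmer groups and Selmer groups, \emph{Results Math.} 78 (2023).

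\bibitem[MR04]{MR04} B.~Mazur and K.~Rubin, Kolyvagin systems, \emph{Mem. Amer. Math. Soc.} 168 (2004), no.~799.

\bibitem[Mon81]{Mon81} P.~Monsky, Some invariants of $\ZZ_p^d$-extensions, \emph{Math. Ann.} 255 (1981).

\bibitem[NSW08]{NSW08} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Sin84]{Sin84} W.~Sinnott, On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula, \emph{Compositio Math.} 53 (1984).

\bibitem[Wal81]{Wal81} M.~Waldschmidt, Transcendance et exponentielles en plusieurs variables, \emph{Invent. Math.} 63 (1981).

\bibitem[Was97]{Was97} L.~Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\bibitem[Wil95]{Wil95} A.~Wiles, Modular elliptic curves and Fermat's last theorem, \emph{Ann. of Math.} 141 (1995).

\bibitem[Yan26]{Yan26} T.~Yanagisawa, On finiteness properties of the unramified Iwasawa module of a $\ZZ_p$-extension with restricted ramification, arXiv:2606.22324.

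\end{thebibliography}
}
\end{document}
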